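\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\lev}{\cdot\vec{\ell}}

\begin{document}

\title{Biased random walk on supercritical percolation:\\ A short proof of anomalous fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider biased random walk on the infinite cluster of supercritical bond percolation on $\Zb^d$, $d\geq2$, when the trapping exponent $\gamma$ of Fribergh and Hammond lies in $(1,2)$. Bowditch and Croydon proved that the walk then deviates from its linear trend on a polynomial scale with exponent $1/\gamma$. We give a short proof of their theorem. The main point is that one visit to one deep trap already spreads out the law of a hitting time on the required scale. As a result, we need neither a lower bound on the tail of the regeneration times nor a fluctuation theory for sums of near-stable random variables.
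\end{abstract}

\section{Introduction}

A bias drives a random walk forward through a percolation cluster, but also holds it in the dead ends of the cluster. Berger, Gantert and Peres \cite{BGP} and Sznitman \cite{S} showed that the speed is therefore positive for weak biases and zero for strong ones. Fribergh and Hammond \cite{FH} located the transition, and found a smaller range of biases in which a central limit theorem holds. See \cite{BF} for a survey, and \cite{FH2} for recent progress on the geometry of the dead ends.

This article concerns the intermediate regime, where the speed is positive but trapping dominates the fluctuations. Such a regime is well understood for one-dimensional random walk in random environment \cite{KKS}, and has also been studied for a one-dimensional percolation model \cite{GMM,LM}. For percolation on $\Zb^d$, the fluctuation exponent was determined by Bowditch and Croydon \cite{BC}. Our purpose is to give a simpler proof of their result.

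Let us define the model. Fix $d\geq2$ and $p\in(p_c(d),1)$, and let $P_p$ be the law of Bernoulli bond percolation $\omega\in\{0,1\}^{E(\Zb^d)}$ with parameter $p$. Write $\Cc_\infty$ for the almost surely unique infinite open cluster, $\Ic=\{0\in\Cc_\infty\}$ and $\Pf_p=P_p(\cdot\,|\,\Ic)$. Given $\lambda>0$ and $\vec{\ell}\in\mathbb{S}^{d-1}$, the edge between neighbours $x$ and $y$ is assigned the conductance
\[c^\omega(x,y)=e^{\lambda(x+y)\lev}\,\omega(\{x,y\}),\]
and we put $\pi^\omega(x)=\sum_yc^\omega(x,y)$. Under $P_z^\omega$, the Markov chain $(X_n)_{n\geq0}$ starts at $z$ and steps from $x$ to $y$ with probability $c^\omega(x,y)/\pi^\omega(x)$; at an isolated vertex it stays put. The annealed law is $\Pb_p=\int P_0^\omega(\cdot)\,\Pf_p(\mathrm{d}\omega)$. We call $z\lev$ the \emph{level} of a vertex $z$, and set
\[\Delta_s=\inf\{m\geq0:X_m\lev\geq s\},\qquad s\geq0.\]

The depth of a trap is measured by the backtrack function. For $x\in\Cc_\infty$, this is
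\[\BK(x)=\min_{(z_i)}\max_{i\geq0}\,(x-z_i)\lev,\]
where the minimum is over infinite open self-avoiding paths with $z_0=x$; for $x\notin\Cc_\infty$, we set $\BK(x)=0$. According to \cite[Proposition 1.1]{FH}, there is a $\zeta=\zeta(p,\vec{\ell},d)\in(0,\infty)$ such that
\begin{equation}\label{zeta}
\Pf_p(\BK(0)>h)=e^{-(\zeta+o(1))h}\qquad\text{as }h\to\infty.
\end{equation}
The trapping exponent is then
\begin{equation}\label{gammadef}
\gamma=\frac{\zeta}{2\lambda}.
\end{equation}
By \cite[Theorem 3.4]{S}, $X_n/n$ converges $\Pb_p$-a.s.\ to a deterministic vector $\vec{v}$, and by \cite[Theorem 1.2]{FH}, $v=\vec{v}\lev$ is positive when $\gamma>1$. The result we prove is the following, in which $\log_+x=\max\{0,\log x\}$.

\begin{thm}[{\cite[Theorem 1.1]{BC}}]\label{mainthm}
Let $d\geq2$, $p\in(p_c(d),1)$ and $\vec{\ell}\in\mathbb{S}^{d-1}$, and suppose that $\gamma\in(1,2)$. As $s,n\to\infty$,
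\begin{equation}\label{deltalim}
\frac{\log|\Delta_s-sv^{-1}|}{\log s}\xrightarrow{\Pb_p}\frac1\gamma
\end{equation}
and
\begin{equation}\label{xlim}
\frac{\log|X_n\lev-nv|}{\log n}\xrightarrow{\Pb_p}\frac1\gamma.
\end{equation}
In addition, with $\Pb_p$-probability one,
\begin{equation}\label{limsup}
\limsup_{s\to\infty}\frac{\log|\Delta_s-sv^{-1}|}{\log s}=\limsup_{n\to\infty}\frac{\log|X_n\lev-nv|}{\log n}=\frac1\gamma
\end{equation}
and
\begin{equation}\label{liminf}
\liminf_{s\to\infty}\frac{\log_+|\Delta_s-sv^{-1}|}{\log s}=\liminf_{n\to\infty}\frac{\log_+|X_n\lev-nv|}{\log n}=0.
\end{equation}
\end{thm}

Given the regeneration estimates of \cite{FH}, the difficulty lies in showing that the fluctuations are not too small. In \cite{BC}, this is done by deriving a lower bound on the tail of a regeneration time from the analysis of one-headed traps in \cite[Section 3]{FH}. That bound is then fed into a theory of near-stable sums, which is developed using regular variation, Laplace transforms, symmetrisation and a concentration function inequality.

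We instead fix the environment. Suppose the walk visits a vertex from which the chance of reaching level $s$ without returning is at most $\delta$. A last-exit decomposition then shows that $\Delta_s$ takes no single value with probability more than $\delta$. So it is enough for the walk to find one such vertex with $\delta$ close to $s^{-1/\gamma}$. For this we do not need to know the shape of a trap. A walk started at a vertex with $\BK>h$ has to leave backwards, and reversing its final excursion provides a likely way in. The remaining parts of the theorem follow from two classical facts about i.i.d.\ sums: the Marcinkiewicz--Zygmund strong law and the Chung--Fuchs theorem.

Beyond the facts recalled above, we use two published results about the model, which are stated as Theorems \ref{t:reg} and \ref{t:box}. The first is also the starting point of \cite{BC}. The second is the box exit estimate on which the regeneration bounds of \cite{FH} rest. All the estimates in these two theorems are upper bounds, so the only lower bound on trapping that we import is the percolation estimate \eqref{zeta}. We use nothing from \cite{BC} or \cite[Section 3]{FH}.

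Several of the ideas have earlier sources. Searching for traps in successive slabs of unexplored environment is the strategy of \cite[Section 3]{FH}, and reversibility between the entrance and the base of a trap appears in the heuristics of \cite[Section 1.4]{FH}. Our proof of \eqref{liminf} is that of \cite{BC}, and the passage from \eqref{deltalim} to \eqref{xlim} is a variant of theirs. The Marcinkiewicz--Zygmund law was combined with regeneration times in \cite{GMM}. Last-exit decompositions are standard; for general bounds on the point probabilities of hitting times, see \cite{Ch,NPZ}.

Section \ref{s:general} contains two elementary lemmas about Markov chains. In Section \ref{s:perc}, we apply them to the biased walk and prove Theorem \ref{mainthm}. The letters $c$ and $C$ stand for positive finite constants, whose values can differ between occurrences.

\section{Fluctuations of hitting times}\label{s:general}

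In this section, $X$ is a Markov chain on a countable set, with law $P_z$ when started from $z$. We write $T_A=\inf\{m\geq1:X_m\in A\}$ and $T_b=T_{\{b\}}$. We state both lemmas before proving them. The first says that a hitting time cannot be concentrated once the chain has visited a state from which escape is difficult.

\begin{lem}\label{l:spread}
Let $A$ be a set of states, let $\delta>0$, and put $S=\{b\notin A:P_b(T_A<T_b)\leq\delta\}$. For every state $z$ and every $n\geq1$,
\[P_z(T_S<T_A=n)\leq\delta.\]
\end{lem}

The second lemma will both produce such states and show that they can be reached.

\begin{lem}\label{l:reverse}
Let $X$ be the random walk on a connected, locally finite graph with positive edge conductances, and let $\pi(z)$ be the sum of the conductances at $z$. Let $U$ be a finite set of vertices such that every edge meeting $U$ has conductance at least $\kappa$, and write $\sigma=T_{U^c}$. If $b\in U$ and $x\notin U$ satisfy $P_b(X_\sigma=x)\geq\rho>0$, then
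\[P_b(\sigma<T_b)\leq\frac{\pi(x)}{\rho\,\pi(b)}\qquad\text{and}\qquad P_x(T_b<\sigma)\geq\frac{\rho\,\kappa}{|U|\,\pi(x)}.\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:spread}]
Let $b\in S$ and $m\geq1$. Splitting according to the last visit to $b$ before time $m$ gives
\[P_b(T_A=m)=\sum_{k=0}^{m-1}P_b(X_k=b,\,T_A>k)\,P_b(T_A=m-k<T_b)\leq P_b(T_A<T_b)\leq\delta.\]
Now apply the strong Markov property at $T_S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reverse}]
The time $\sigma$ is almost surely finite, so the strong Markov property at $T_b$ yields $P_b(\sigma<T_b)P_b(X_\sigma=x)=P_b(\sigma<T_b,\,X_\sigma=x)$. Reversing the paths that make up the last event, we obtain
\begin{equation}\label{reversal}
\pi(b)P_b(\sigma<T_b)\,P_b(X_\sigma=x)=\pi(x)P_x(T_b<\sigma).
\end{equation}
The right-hand side is at most $\pi(x)$, which is the first claim. Next, $\pi(b)P_b(\sigma<T_b)$ is the effective conductance between $b$ and $U^c$. These are joined by a path of at most $|U|$ edges, all of which meet $U$. By Rayleigh's monotonicity principle (see \cite[Chapter 2]{LP}), the effective conductance is thus at least $\kappa/|U|$, and \eqref{reversal} gives the second claim.
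\end{proof}

\section{The walk on the percolation cluster}\label{s:perc}

We return to the model of the introduction. The fluctuations are bounded from above in Section \ref{s:reg} and from below in Section \ref{s:traps}, and the two bounds are combined in Section \ref{s:proof}.

\subsection{Regeneration times}\label{s:reg}

We will not need the construction of the regeneration times, only the following properties. Parts (a) and (b) come from the construction in \cite[Section 2]{S}, in particular Lemma 2.2 and Theorem 2.4 there. Part (c) is \cite[Theorem 4.3 and Proposition 4.4]{FH}.

\begin{thm}[\cite{FH,S}]\label{t:reg}
There exist $\Pb_p$-a.s.\ finite random times $\tau_1<\tau_2<\cdots$ such that, with $R_k=X_{\tau_k}\lev$, the following hold under $\Pb_p$.
\begin{enumerate}
\item[(a)] Almost surely, $X_m\lev<R_k\leq X_n\lev$ whenever $m<\tau_k\leq n$. In particular, $\Delta_{R_k}=\tau_k$.
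\item[(b)] The pairs $(\tau_{k+1}-\tau_k,R_{k+1}-R_k)$, $k\geq1$, are i.i.d.
\item[(c)] For each $\varepsilon\in(0,1)$, there are constants $c,C$ such that, for all $t\geq1$,
\[\Pb_p(\tau_2-\tau_1\geq t)\leq Ct^{-(1-\varepsilon)\gamma},\qquad\Pb_p(R_2-R_1\geq t)\leq Ce^{-ct}.\]
\end{enumerate}
\end{thm}

The Marcinkiewicz--Zygmund strong law (see \cite[Section 2.5]{D}) states that if $\beta\in(1/2,1)$ and $(\xi_i)_{i\geq1}$ are i.i.d.\ with $\mathbf{E}|\xi_1|^{1/\beta}<\infty$, then $\xi_1+\dots+\xi_k=k\mathbf{E}\xi_1+o(k^\beta)$ almost surely. Suppose that $\gamma\in(1,2)$, and let $\mu=\Eb_p[\tau_2-\tau_1]$ and $a=\Eb_p[R_2-R_1]$, both of which lie in $(0,\infty)$. By (b) and (c), it holds $\Pb_p$-a.s.\ that
\begin{align}
\tau_k&=k\mu+o(k^\beta)\qquad\text{for every }\beta>1/\gamma,\label{mztau}\\
R_k&=ka+o(k^\beta)\qquad\text{for every }\beta>1/2.\label{mzR}
\end{align}

\begin{cor}\label{c:upper}
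If $\gamma\in(1,2)$ and $\beta\in(1/\gamma,1)$, then, $\Pb_p$-a.s.,
\[X_n\lev-nv=o(n^\beta)\qquad\text{and}\qquad\Delta_s-sv^{-1}=o(s^\beta).\]
Moreover, $v=a/\mu$.
\end{cor}

\begin{proof}
If $\tau_k\leq n<\tau_{k+1}$, then $R_k\leq X_n\lev<R_{k+1}$. By \eqref{mztau} and \eqref{mzR}, we thus have $n=k\mu+o(k^\beta)$ and $X_n\lev=ka+o(k^\beta)$. Hence $X_n\lev=na/\mu+o(n^\beta)$, which also identifies $v$. The claim for $\Delta_s$ follows in the same way, since $R_k\leq s<R_{k+1}$ implies $\tau_k\leq\Delta_s\leq\tau_{k+1}$.
\end{proof}

\subsection{Deep traps}\label{s:traps}

The main step of the proof is the following proposition. It holds for every value of $\gamma$, and its proof does not involve regeneration times.

\begin{prop}\label{p:lower}
For every $\beta\in(0,1/\gamma)$,
\[\lim_{s\to\infty}\,\sup_{t\in\Rb}\Pb_p\left(|\Delta_s-t|\leq s^\beta\right)=0.\]
\end{prop}

To confine traps to a bounded region, we use the box exit estimate of Fribergh and Hammond, with their parameter $\alpha$ set to $d+4$. Extend $\vec{\ell}$ to an orthonormal basis $\vec{\ell},f_2,\dots,f_d$ of $\Rb^d$, and let
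\[B_L=\left\{z\in\Zb^d:|z\lev|<L,\ |z\cdot f_i|<L^{d+4}\text{ for }2\leq i\leq d\right\}.\]

\begin{thm}[{\cite[Theorem 1.10]{FH}}]\label{t:box}
There are constants $c,C$ such that, for every integer $L\geq1$, the first vertex outside $B_L$ visited by the walk has level at least $L$ with $\Pb_p$-probability at least $1-Ce^{-cL}$.
\end{thm}

For a large integer $h$, we set
\[B=B_{h^2},\qquad N=|B|,\qquad U=\{z\in B:z\lev\geq-h\},\qquad\sigma=T_{U^c}.\]
Note that $N$ grows only polynomially in $h$. The next lemma supplies a trap with base at the origin and a deterministic entrance $x$.

\begin{lem}\label{l:trap}
For each large $h$, there are a vertex $x$ with $-h-1\leq x\lev<-h$ and an event $G$, depending only on the edges that meet $U$, such that $P_p(G)\geq e^{-(\zeta+o(1))h}$ and, for every $\omega\in G$,
\begin{equation}\label{trap}
P_0^\omega(\sigma<T_0)\leq CNe^{-2\lambda h}\qquad\text{and}\qquad P_x^\omega(T_0<\sigma)\geq cN^{-2}.
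\end{equation}
Here $c$ and $C$ depend only on $d$ and $\lambda$.
\end{lem}

\begin{proof}
Let $F$ be the set of vertices adjacent to $B$ that have level at least $h^2$. Let $E$ be the set of $\omega\in\Ic$ for which:
\begin{enumerate}
\item[(i)] $\BK(0)>h$;
\item[(ii)] $\BK(z)\leq h^2$ for every $z\in F$;
\item[(iii)] with $P_0^\omega$-probability at least $1/2$, the walk first leaves $B$ at a vertex of $F$.
\end{enumerate}
By translation invariance and \eqref{zeta}, condition (ii) fails with $\Pf_p$-probability at most $2dN\,\Pf_p(\BK(0)>h^2)\leq Ce^{-ch^2}$. By Theorem \ref{t:box} and Markov's inequality, (iii) also fails with $\Pf_p$-probability at most $Ce^{-ch^2}$. Applying \eqref{zeta} to (i), we find that $\Pf_p(E)=e^{-(\zeta+o(1))h}$.

Fix $\omega\in E$. By (ii), each $z\in F\cap\Cc_\infty$ is the start of an infinite open self-avoiding path whose levels are non-negative. In view of (i), every open path from $0$ to $F$ must therefore visit a level below $-h$. Hence, by (iii), with $P_0^\omega$-probability at least $1/2$, $X_\sigma$ is a vertex of $B$ with level in $[-h-1,-h)$. There are at most $N$ such vertices $x$, so $E$ is covered by the corresponding events
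\[G(x)=\left\{\omega:P_0^\omega(\sigma<\infty,\,X_\sigma=x)\geq\frac{1}{2N}\right\}.\]
Choose $x$ with $P_p(G(x))\geq P_p(E)/N$, and set $G=G(x)$. This event has the required probability, and depends only on the edges that meet $U$.

For $\omega\in G$, we have $\pi^\omega(0)\geq e^{-\lambda}$ and $\pi^\omega(x)\leq2de^{\lambda-2\lambda h}$, and each open edge meeting $U$ has conductance at least $e^{-\lambda-2\lambda h}$. So \eqref{trap} follows from Lemma \ref{l:reverse}, applied to the open cluster of $b=0$ with $\rho=1/(2N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Fix $\theta\in(\beta,1/\gamma)$. For large $s$, let $h=\lceil\theta(2\lambda)^{-1}\log s\rceil$ and $w=2h^2$, and take $x$ and $G$ from Lemma \ref{l:trap}. Both $N$ and $w$ are $s^{o(1)}$. We will show that the walk is very likely to enter a copy of the trap in one of the $J=\lfloor s/w\rfloor$ slabs of width $w$ between levels $0$ and $s$. To have independent edges, we work under $\Qb=\int P_0^\omega(\cdot)\,P_p(\mathrm{d}\omega)$, noting that $\Pb_p\leq\Qb/P_p(\Ic)$.

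We first attach a short approach path to the trap, so that all the relevant edges lie ahead of the starting point. Let $u$ be a unit lattice vector maximising $u\lev$, so that $u\lev\geq1/d$, and put $y=x-du$. Let $G'$ be the event that $G$ occurs and the $d$ edges of the straight segment from $y$ to $x$ are open. These edges do not meet $U$, and so $P_p(G')=p^dP_p(G)$. Since $-h-1-d\leq y\lev<-h-1$, every endpoint $z$ of an edge that meets $U$ or lies on the segment satisfies
\begin{equation}\label{slab}
0\leq(z-y)\lev\leq w-1.
\end{equation}
An open edge in direction $u$ is taken with probability at least $1/(2d)$. By \eqref{trap}, the probability under $\int P_y^\omega(\cdot)\,P_p(\mathrm{d}\omega)$ that $G'$ occurs, and that the walk follows the segment to $x$ and then travels within $U$ to $0$, is therefore at least
\[q:=\left(\frac{p}{2d}\right)^dcN^{-2}P_p(G)\geq s^{-\theta\gamma+o(1)}.\]

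We now repeat this trial in each slab. For $j\geq0$, on the event $\{\Delta_{jw}<\infty\}$, put $b_j=X_{\Delta_{jw}}-y$. Let $A_j$ be the event that $\Delta_{jw}<\infty$, that $\omega(b_j+\cdot)\in G'$, and that the walk visits $b_j$ before time $\Delta_{(j+1)w}$. Let $\Fc_j$ be generated by the walk stopped at $\Delta_{jw}$ and by the edges having an endpoint of level less than $jw$. These edges determine the quenched law of the stopped walk. Hence, given $\Fc_j$ and on $\{\Delta_{jw}<\infty\}$, the other edges are independently open with probability $p$, and the walk continues from $X_{\Delta_{jw}}$ according to its quenched law. The level of $X_{\Delta_{jw}}$ lies in $[jw,jw+1)$, so for each $z$ as in \eqref{slab}, the level of $b_j+z$ lies in $[jw,(j+1)w)$. Since translating both the environment and the walk preserves the transition probabilities, it follows that
\[A_j\in\Fc_{j+1}\qquad\text{and}\qquad\Qb(A_j\,|\,\Fc_j)\geq q\quad\text{on }\{\Delta_{jw}<\infty\}.\]
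Conditioning successively on $\Fc_{J-1},\dots,\Fc_0$, we obtain
\begin{equation}\label{notrap}
\Qb\left(\Delta_s<\infty,\ \text{none of }A_0,\dots,A_{J-1}\text{ occurs}\right)\leq(1-q)^J\leq\exp\left(-s^{1-\theta\gamma+o(1)}\right).
\end{equation}

Finally, let $\delta=CNe^{-2\lambda h}=s^{-\theta+o(1)}$ be the first bound in \eqref{trap}, and set
\[S=S(\omega)=\left\{b\in\Zb^d:b\lev<s,\ P_b^\omega(\Delta_s<T_b)\leq\delta\right\}.\]
Suppose that $A_j$ occurs for some $j<J$. All levels in $b_j+U$ are then less than $s$, so a walk from $b_j$ must leave this set in order to reach level $s$. By \eqref{trap}, $b_j\in S$, and consequently $T_S<\Delta_s$. Now, Lemma \ref{l:spread} gives $P_0^\omega(T_S<\Delta_s=n)\leq\delta$ for every $\omega$ and $n$. Summing over the integers $n$ within distance $s^\beta$ of $t$ and using \eqref{notrap}, we conclude that
\[\sup_{t\in\Rb}\Qb\left(|\Delta_s-t|\leq s^\beta\right)\leq\exp\left(-s^{1-\theta\gamma+o(1)}\right)+(2s^\beta+1)s^{-\theta+o(1)}.\]
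Both terms tend to zero, because $\beta<\theta<1/\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}\label{s:proof}

From now on, $\gamma\in(1,2)$. We take the four claims in turn.

\begin{proof}[Proof of \eqref{deltalim}]
The upper bound is given by Corollary \ref{c:upper}, and the lower bound by Proposition \ref{p:lower} with $t=sv^{-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{xlim}]
By Corollary \ref{c:upper}, it is enough to show that $\Pb_p(|X_n\lev-nv|\leq n^\beta)\to0$ for each $\beta$ in the non-empty interval $(1/2,1/\gamma)$. Define the deterministic indices
\[k_\pm=\left\lfloor a^{-1}(nv\pm2n^\beta)\right\rfloor.\]
By \eqref{mzR}, with probability tending to one, $R_{k_-}<nv-n^\beta$ and $R_{k_+}>nv+n^\beta$. If this holds and $|X_n\lev-nv|\leq n^\beta$, then Theorem \ref{t:reg}(a) places both $n$ and $\Delta_{nv}$ in $[\tau_{k_-},\tau_{k_+}]$. Thus, for any $\beta'\in(\beta,1/\gamma)$,
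\begin{align*}
\Pb_p\left(|X_n\lev-nv|\leq n^\beta\right)&\leq\Pb_p\left(|\Delta_{nv}-n|\leq(nv)^{\beta'}\right)\\
&\qquad+\Pb_p\left(\tau_{k_+}-\tau_{k_-}>(nv)^{\beta'}\right)+o(1).
\end{align*}
The first term tends to zero by Proposition \ref{p:lower}. The second does so by Markov's inequality, since $\Eb_p[\tau_{k_+}-\tau_{k_-}]=\mu(k_+-k_-)\leq Cn^\beta$.
\end{proof}

\begin{proof}[Proof of \eqref{limsup}]
Corollary \ref{c:upper} shows that both upper limits are almost surely at most $1/\gamma$. The limits in probability \eqref{deltalim} and \eqref{xlim} hold almost surely along suitable subsequences, which gives the reverse inequalities.
\end{proof}

\begin{proof}[Proof of \eqref{liminf}]
The sequence $W_k=R_k-v\tau_k$ has i.i.d.\ integrable increments, whose mean is $a-v\mu=0$. By the Chung--Fuchs theorem \cite{CF}, a real-valued random walk with such increments is recurrent. In particular, $\Pb_p$-a.s., $|W_k-W_1|\leq1$ for infinitely many $k$. At $n=\tau_k$ and $s=R_k$, we have
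\[X_n\lev-nv=W_k\qquad\text{and}\qquad\Delta_s-sv^{-1}=-v^{-1}W_k.\]
Since $\tau_k$ and $R_k$ diverge, both lower limits in \eqref{liminf} are zero.
\end{proof}

\end{document}
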